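\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\va}{\varepsilon}
\newcommand{\ptl}{\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[A short proof of the stress concentration estimates]{A short proof of the stress concentration estimates for closely spaced stiff $C^{1,\gamma}$ inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the gradient estimates of Chen and Li for the Lam\'e system with two rigid $C^{1,\gamma}$ inclusions at distance $\va$: the upper bound of order $\va^{-1/(1+\gamma)}$ in the plane, the lower bound and asymptotic formula for symmetric configurations, and the upper bound in higher dimensions. One weighted energy inequality replaces both the energy iteration and the H\"older estimates for auxiliary functions. One test function replaces the linear system for the rigid motions. The original statement of the planar upper bound omits a lower order term and fails at the outer boundary. We prove it in corrected form and show that both corrections are necessary.

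\medskip
\noindent{\bf Keywords:} Lam\'e system, rigid inclusions, gradient blow-up, weighted energy estimates.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and formulation of the problem}
When two stiff fibers in an elastic matrix almost touch, the thin layer between them can carry a very large stress. The following model is used to measure this effect. Let $D\subset\R^d$, $d\ge2$, be a bounded domain containing two inclusions $D_1,D_2$ at distance $\va$, and put $\Omega=D\setminus\overline{D_1\cup D_2}$. For Lam\'e constants with $\mu>0$ and $d\lambda+2\mu>0$, write
\[
e(u)=\tfrac12\big(\nabla u+(\nabla u)^T\big),\qquad \sigma(u)=\lambda(\Div u)I+2\mu e(u),
\]
and $\cL u=\Div\sigma(u)=\mu\Delta u+(\lambda+\mu)\nabla\Div u$. Let $\Psi$ be the space of rigid displacements $a+Ax$, $A^T=-A$, with the norm $|a|+|A|$. The displacement $u\in H^1(D;\R^d)$ solves
\begin{equation}\label{problem}
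\left\{
\begin{aligned}
&\cL u=0&&\text{in }\Omega,\\
&u=\psi_i\in\Psi&&\text{in }D_i,\quad i=1,2,\\
&\textstyle\int_{\ptl D_i}\ptl_\nu u\cdot\psi=0&&\text{for }\psi\in\Psi,\quad i=1,2,\\
&u=\varphi&&\text{on }\ptl D.
\end{aligned}\right.
\end{equation}
Here $\varphi\in H^{1/2}\cap L^\infty(\ptl D;\R^d)$ is given and $\psi_1,\psi_2$ are unknown. The traction $\ptl_\nu u=\sigma(u)\mathbf n$ is taken from the matrix side, with $\mathbf n$ pointing out of the inclusion. Set
\[
\cE(v,\zeta)=\int_D\sigma(v):e(\zeta)\,dx,\qquad
\cS=\{\zeta\in H^1_0(D;\R^d):e(\zeta)=0\text{ in }D_1\cup D_2\}.
\]
The weak form of the first and third lines of \eqref{problem} is
\begin{equation}\label{weak}
\cE(u,\zeta)=0\qquad\text{for all }\zeta\in\cS.
\end{equation}

For inclusions of finite stiffness, $\nabla u$ stays bounded as $\va\to0$. This was proved by Li and Vogelius \cite{lv} for scalar equations and by Li and Nirenberg \cite{ln} for systems. For rigid $C^{2,\gamma}$ inclusions, Bao, Li and Li \cite{bll,bll2} obtained upper bounds on the blow-up, of order $\va^{-1/2}$ in the plane. Lower bounds are due to Kang and Yu \cite{ky} and H.~Li \cite{lhg}. Chen and Li \cite{cl} lowered the regularity to $C^{1,\gamma}$ and found the planar rate $\va^{-1/(1+\gamma)}$. Hao and Zhao \cite{hz} extended their asymptotic formula to nonsymmetric configurations and all dimensions. Pointwise estimates for general systems in a narrow region were proved by Ju, Li and Xu \cite{jlx} and, for $C^{1,\gamma}$ boundaries, by Yan Li \cite{yl}. See \cite{dy} for a survey.

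To our knowledge, the existing proofs for $C^{1,\gamma}$ inclusions in elasticity rest on the energy iteration of Li, Li, Bao and Yin \cite{llby}, which also remains in use for smooth inclusions \cite{lllz,lxy}. One splits $u$ into $d(d+1)+1$ Dirichlet solutions and subtracts an explicit auxiliary function from each singular one. One then bounds the total energy of the difference, estimates the H\"older seminorm of the auxiliary gradient, and iterates a Caccioppoli inequality in two regimes. Finally, $\psi_1-\psi_2$ is found from a linear system whose entries are estimated one by one.

In this paper we prove the results of \cite{cl} without these steps. The argument has two parts.
\begin{itemize}
\item[(a)] Dirichlet's principle remains true, up to a constant, with any weight that varies slowly on the scale of the gap. A weight concentrated at one point bounds the local energy there in a single step. The competitor need only be Lipschitz, since the Schauder estimate is never applied to it.
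\item[(b)] Only the relative translation $(\psi_1-\psi_2)(0)$ has to be shown to be small. This takes one test function in \eqref{weak}, because $|x_1|^{-\gamma}$ is locally integrable.
\end{itemize}
Apart from these, we use only classical facts about systems with constant coefficients. The weights in (a) are in the spirit of Agmon's method \cite{ag}. The decay they express is a form of Saint-Venant's principle \cite{to}, and it also underlies \cite{llby}. The idea in (b) of isolating the relative motion comes from \cite{bly,bll}.

We now fix the geometry. Let $0<\gamma<1$ and let $\ptl D$ be of class $C^{1,\gamma}$. Let $D_1^0\subset\{x_d>0\}$ and $D_2^0\subset\{x_d<0\}$ be convex $C^{1,\gamma}$ domains, compactly contained in $D$ and touching at the origin. With $x=(x',x_d)$, put
\[
P_1=(0',\va/2),\qquad P_2=(0',-\va/2),\qquad D_i=D_i^0+P_i.
\]
Over $|x'|\le2R$, the facing parts of $\ptl D_i^0$ are graphs $x_d=h_i(x')$, and the region between them lies in $D$. We assume
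\begin{equation}\label{hyp}
h_i(0')=0,\quad\nabla h_i(0')=0,\quad\|h_i\|_{C^{1,\gamma}}\le\kappa_1,\quad (h_1-h_2)(x')\ge\kappa_0|x'|^{1+\gamma},
\end{equation}
with $\kappa_0>0$. This is the weaker form of the hypotheses of \cite{cl}; see Remark~1.4 there. Write
\[
g_1=\tfrac\va2+h_1,\qquad g_2=-\tfrac\va2+h_2,\qquad H=g_1-g_2,\qquad\rho=\va^{\frac\gamma{1+\gamma}},
\]
and $\Omega_r=\{x:|x'|<r,\ g_2(x')<x_d<g_1(x')\}$. Let $U$ be the displacement without inclusions: $\cL U=0$ in $D$ and $U=\varphi$ on $\ptl D$.

The letters $c,C$ denote positive \emph{universal} constants. They depend only on $d,\gamma,\kappa_0,\kappa_1,R$, upper and lower bounds for $\mu$ and $d\lambda+2\mu$, the size and $C^{1,\gamma}$ character of the three domains, and $\dist(D_1^0\cup D_2^0,\ptl D)$. We write $X\simeq Y$ for $cY\le X\le CY$. Throughout, $\va$ is small.

\begin{theorem}\label{thm-upper}
Let $d=2$, assume \eqref{hyp}, and let $u$ solve \eqref{problem}. Then
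\begin{equation}\label{upper}
|\nabla u(x)|\le C\,\frac{\va^{\frac\gamma{1+\gamma}}+|x_1|}{\va+|x_1|^{1+\gamma}}\,\|\varphi\|_{L^\infty(\ptl D)}
\le\frac{C\|\varphi\|_{L^\infty(\ptl D)}}{\va^{1/(1+\gamma)}},\qquad x\in\Omega_R,
\end{equation}
and
\begin{equation}\label{outer}
\|\nabla(u-U)\|_{L^\infty(\Omega\setminus\Omega_R)}\le C\|\varphi\|_{L^\infty(\ptl D)}.
\end{equation}
Consequently, in $\Omega\setminus\Omega_R$ we have $|\nabla u|\le C_K\|\varphi\|_{L^\infty(\ptl D)}$ on each compact $K\subset D$, and $|\nabla u|\le C\|\varphi\|_{C^{1,\gamma}(\ptl D)}$ up to $\ptl D$.
\end{theorem}

\begin{remark}\label{rem-correction}
This is \cite[Theorem 1.1]{cl} with two necessary corrections. (We quote from the arXiv text.)

First, \eqref{upper} is printed there without $|x_1|$ in the numerator. The two bounds are equivalent for $|x_1|\le\rho$, but the printed one is false in $\Omega_R$. Indeed, $u=(-x_2,x_1)$ is a solution for every $\va$, while that bound tends to zero at each fixed $x_1\ne0$. The proof in \cite{cl} leads to \eqref{upper} and drops the extra term in its last inequality. Proposition~\ref{prop-sharp} shows that adding a constant would not repair the statement.

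Second, \eqref{outer} is printed with $u$ in place of $u-U$. This fails near $\ptl D$, as the data $\varphi=(\sin kx_1,0)$ show when $k\to\infty$.
\end{remark}

For the lower bound, let $d=2$ and $S(x_1,x_2)=(x_1,-x_2)$, and assume
\begin{equation}\label{symm}
SD=D,\qquad SD_1=D_2,\qquad\varphi(Sx)=-S\varphi(x).
\end{equation}
Following \cite{lhg,cl}, put $\Omega^*=D\setminus\overline{D_1^0\cup D_2^0}$ and let $u^*\in H^1(D;\R^2)$ be the variational solution of
\begin{equation}\label{limit}
\left\{
\begin{aligned}
&\cL u^*=0\ \text{ in }\Omega^*,\qquad u^*=\psi_*\in\Psi\ \text{ in }D_1^0\cup D_2^0,\qquad u^*=\varphi\ \text{ on }\ptl D,\\
&\textstyle\sum_{i=1}^2\int_{\ptl D_i^0}\ptl_\nu u^*\cdot\psi=0\quad\text{for }\psi\in\Psi.
\end{aligned}\right.
\end{equation}
The blow-up factor is the force $b=(b_1,b_2)=\int_{\ptl D_1^0}\ptl_\nu u^*$.

\begin{theorem}\label{thm-lower}
Let $d=2$ and assume \eqref{hyp} and \eqref{symm}. If $b\ne0$, then for all sufficiently small $\va$,
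\[
|\nabla u(x)|\ge c\,|b|\,\va^{-\frac1{1+\gamma}},\qquad x\in\overline{P_1P_2}.
\]
\end{theorem}

To describe the leading term, put
\[
Q_\gamma=\int_\R\frac{dt}{1+|t|^{1+\gamma}},\qquad
\mathbb B=\frac{b_1}\mu\,e_1\otimes e_2+\frac{b_2}{\lambda+2\mu}\,e_2\otimes e_2 .
\]

\begin{theorem}\label{thm-asymp}
Let $d=2$ and assume \eqref{hyp}, \eqref{symm} and
\begin{equation}\label{profile}
h_1(x_1)=-h_2(x_1)=\tfrac\kappa2|x_1|^{1+\gamma}+O(|x_1|^{2+\gamma}).
\end{equation}
Then, for $x\in\Omega_{\va^{1/(1+\gamma)}}$,
\[
\nabla u(x)=\frac{\kappa^{\frac1{1+\gamma}}}{Q_\gamma}\,\frac{\va^{\frac\gamma{1+\gamma}}}{\va+2h_1(x_1)}
\Big(\mathbb B+O\big(\va^{\frac\gamma{1+\gamma}}|\ln\va|\big)\|\varphi\|_{L^\infty(\ptl D)}\Big),
\]
where the implied constant also depends on the one in \eqref{profile}.
\end{theorem}

\begin{remark}
These two theorems contain \cite[Theorems 1.3 and 1.5]{cl}. There, symmetry about both axes is assumed, and the error inside the parentheses is $O(\va^{\gamma/(1+2\gamma)})$.
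\end{remark}

In higher dimensions we recover \cite[Theorem 1.6]{cl}, with the same correction at $\ptl D$.

\begin{theorem}\label{thm-high}
Let $d\ge3$ and assume \eqref{hyp}. Then
\[
|\nabla u(x)|\le\frac{C\|\varphi\|_{L^\infty(\ptl D)}}{\va+|x'|^{1+\gamma}},\qquad x\in\Omega_R,
\]
and the conclusions of Theorem~\ref{thm-upper} in $\Omega\setminus\Omega_R$ hold.
\end{theorem}

Section~\ref{sec-main} reduces Theorems~\ref{thm-upper} and~\ref{thm-high} to two propositions, which are proved in Section~\ref{sec-proofs}. The upper bounds need nothing further. Sections~\ref{sec-lower} and~\ref{sec-asymp} treat the lower bound and the asymptotic formula. The appendix concerns the term $|x_1|$ in \eqref{upper}.

\section{Main ingredients for the upper bounds}\label{sec-main}

By linearity we assume from now on that $\|\varphi\|_{L^\infty(\ptl D)}=1$.

\subsection{The gap function}
In this subsection $\va=0$ is allowed. Set
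\[
\delta(x)=\va+|x|^{1+\gamma},\qquad\Gamma_1=\ptl D_1,\qquad\Gamma_2=\ptl D_2\cup\ptl D,\qquad s_i(x)=\dist(x,\Gamma_i).
\]
Fix a universal $r_0\in(0,R)$ such that the ball $B_{2r_0}=B_{2r_0}(0)$ is compactly contained in $D$ and, within this ball, $D_1=\{x_d>g_1\}$ and $D_2=\{x_d<g_2\}$. Since $|x_d|\le H(x')$ in $\Omega_R$, \eqref{hyp} gives
\begin{equation}\label{gap}
\delta\simeq H\simeq\va+|x'|^{1+\gamma}\quad\text{in }\Omega_R,\qquad\delta\simeq1\quad\text{in }\Omega\setminus\Omega_R.
\end{equation}
Moreover,
\begin{equation}\label{separation}
s_1+s_2\ge c\,\delta\qquad\text{in }\Omega.
\end{equation}
In $B_{r_0}$ this holds because the distance to a Lipschitz graph is comparable to the vertical distance. Elsewhere it holds because $\Gamma_1$ and $\Gamma_2$ are uniformly separated away from the origin.

Apply Poincar\'e's inequality on each vertical segment of $\Omega_R$, and Poincar\'e's inequality in $D$ for the rest of $\Omega$. By \eqref{gap}, this gives the Hardy inequality
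\begin{equation}\label{hardy}
\|w/\delta\|_{L^2(\Omega)}\le C\|\nabla w\|_{L^2(\Omega)},\qquad w\in H^1_0(\Omega).
\end{equation}
For $d=2$, \eqref{gap} also gives
\begin{equation}\label{integrals}
I_\va:=\int_{-R}^R\frac{dx_1}{H(x_1)}\simeq\frac1\rho,\qquad
\int_\Omega\frac{dx}{|x|^\gamma\delta(x)}\le C+C\int_{-R}^R\frac{dx_1}{|x_1|^\gamma}\le C.
\end{equation}

\subsection{Classical estimates}
Our assumptions imply $\lambda+\mu>0$. Integration by parts and Poincar\'e's inequality therefore give Korn's first inequality,
\begin{equation}\label{korn}
\cE(\zeta,\zeta)=\int_D\mu|\nabla\zeta|^2+(\lambda+\mu)(\Div\zeta)^2\ge c\|\zeta\|_{H^1(D)}^2,\qquad\zeta\in H^1_0(D;\R^d).
\end{equation}

We use the local Schauder estimate in the following scaled form; see \cite[Chapter~5]{gm}. Let $G$ be $D$ or the exterior of one inclusion, $z\in G$ and $0<r\le c$. Suppose that $w$ is an $H^1$ solution of $\cL w=\Div F$ in $G\cap B_r(z)$, with $F\in C^\gamma$, and that $w=0$ on the possibly empty set $\ptl G\cap B_r(z)$. Then $\nabla w$ is continuous on $\overline G\cap B_r(z)$, and
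\begin{equation}\label{schauder}
|\nabla w(z)|\le C\big(r^{-d/2}\|\nabla w\|_{L^2(G\cap B_r(z))}+r^\gamma[F]_\gamma\big),
\end{equation}
where $[\,\cdot\,]_\gamma$ is the H\"older seminorm. Only one boundary occurs in this statement, so the gap plays no role in it.

\subsection{Estimates for the Dirichlet problem}
Every gradient bound in the gap will come from the next proposition. With full norms of the data on the right, estimates of this kind appear in \cite{jlx,hz,yl}.

\begin{prop}\label{prop-dirichlet}
Let $f_1,f_2\in C^1(\R^d;\R^d)$ with $[\nabla f_i]_\gamma<\infty$. Let $v\in H^1(\Omega;\R^d)$ satisfy $\cL v=0$ in $\Omega$ and $v=f_i$ on $\Gamma_i$. Then for every $z\in\Omega$,
\begin{equation}\label{key}
|\nabla v(z)|\le C\bigg(\frac{|f_1(z)-f_2(z)|}{\delta(z)}+\sum_{i=1}^2\Big(|\nabla f_i(z)|+\delta(z)^\gamma[\nabla f_i]_\gamma\Big)\bigg).
\end{equation}
This also holds for $\va=0$, provided that $f_1=f_2$ and $v-f_1\in H^1_0(\Omega)$.
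\end{prop}

\subsection{Estimates for the rigid motions}
Write the relative motion of the inclusions as
\[
\psi_1(x)-\psi_2(x)=a+Ax.
\]
For $p\in\R^d$, let $v_p\in\cS$ be the field that equals $p$ in $D_1$, vanishes in $D_2$, and solves $\cL v_p=0$ in $\Omega$.

\begin{prop}\label{prop-rigid}
\textup{(i)} $\|U\|_{C^2(K)}\le C_K$ for compact $K\subset D$, and $|\psi_1|+|\psi_2|\le C$.

\textup{(ii)} In $\Omega$ we have
\begin{equation}\label{split}
|\nabla v_p|\le\frac{C|p|}\delta,\qquad|\nabla(u-U-v_a)|\le C\Big(1+\frac{|A||x|}\delta\Big).
\end{equation}

\textup{(iii)} If $d=2$, then $|a|\le C\rho$.
\end{prop}

\subsection{Proof of Theorems \ref{thm-upper} and \ref{thm-high}}
Parts (i) and (ii) give
\[
|\nabla(u-U)|\le C\Big(1+\frac{|a|+|x|}\delta\Big)\le\frac C\delta\qquad\text{in }\Omega.
\]
Since $|\nabla U|\le C$ in $\Omega_R$, this and \eqref{gap} prove \eqref{outer} in all dimensions, as well as the bound in Theorem~\ref{thm-high}. If $d=2$, part (iii) gives $\delta+|a|+|x|\le C(\rho+|x_1|)$ in $\Omega_R$, and \eqref{upper} follows. The remaining assertions follow from \eqref{outer}, part (i), and the bound $|\nabla U|\le C\|\varphi\|_{C^{1,\gamma}(\ptl D)}$. The last bound is \eqref{schauder} for $U$ minus a $C^{1,\gamma}$ extension of $\varphi$. \qed

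\section{Proofs of the main estimates}\label{sec-proofs}

\subsection{Proof of Proposition \ref{prop-dirichlet}}
We begin with the weighted Dirichlet principle. Here $\va\ge0$, and $\|\cdot\|$ is the norm of $L^2(\Omega)$.

\begin{lemma}\label{lem-weight}
There is a universal $\eta>0$ with the following property. Let $v,g\in H^1(\Omega;\R^d)$ satisfy $\cL v=0$ and $v-g\in H^1_0(\Omega)$. If $\omega\ge0$ is Lipschitz and $\delta|\nabla\omega|\le\eta\,\omega$ a.e., then
\[
\|\omega\nabla v\|\le C\|\omega\nabla g\|.
\]
\end{lemma}

\begin{proof}
Put $w=v-g$, $X=\|\omega\nabla v\|$, $Y=\|w\otimes\nabla\omega\|$ and $Z=\|\omega\nabla g\|$. Test the equation $\mu\Delta v+(\lambda+\mu)\nabla\Div v=0$ with $\omega^2w$, whose gradient is
\[
\omega^2\nabla v-\omega^2\nabla g+2\omega\,w\otimes\nabla\omega.
\]
As $\lambda+\mu>0$, we obtain $\mu X^2\le CX(Y+Z)$, that is, $X\le C(Y+Z)$. Now \eqref{hardy}, applied to $\omega w$, gives
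\[
Y\le\eta\|\omega w/\delta\|\le C\eta(X+Y+Z)\le C_1\eta(Y+Z).
\]
For $\eta=1/(2C_1)$ it follows that $Y\le Z$, and hence $X\le CZ$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-dirichlet}]
Fix $z$, let $M$ be the expression in the large parentheses in \eqref{key}, and put $t=t(x)=1+|x-z|/\delta(z)$.

\smallskip
{\bf Step 1. The competitor.}
Let
\[
\theta=\frac{s_2}{s_1+s_2},\qquad g=\theta f_1+(1-\theta)f_2.
\]
Then $v-g\in H^1_0(\Omega)$, and $|\nabla\theta|\le1/(s_1+s_2)\le C/\delta$ by \eqref{separation}. The definition of $M$ gives $|\nabla f_i(x)|\le Mt$. Integrating from $z$ to $x$, we get $|f_1(x)-f_2(x)|\le CM\delta(z)t^2$. Also $\delta(x)\le C\delta(z)t$, because $\delta$ is uniformly Lipschitz on $D$. Therefore
\begin{equation}\label{competitor}
\delta(x)|\nabla g(x)|\le CM\delta(z)\,t^2\qquad\text{in }\Omega.
\end{equation}

\smallskip
{\bf Step 2. The weight.}
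Let $m=d+2$. We want to use the weight $\delta t^{-m}$, and we truncate it so that Lemma~\ref{lem-weight} applies. For $0<\tau<1$, put
\[
\omega(x)=\min\{\delta(x),\tau\}\,\Big(1+\frac{\tau\min\{|x-z|,\tau\}}{\delta(z)}\Big)^{-m}.
\]
The first factor varies only where $\delta<\tau$, and there $|\nabla\delta|\le2|x|^\gamma\le2\tau^{\gamma/(1+\gamma)}$. The second varies only where $|x-z|<\tau$. There its logarithmic gradient has length $m\tau/(\delta(z)+\tau|x-z|)$, while $\delta(x)\le2\delta(z)+2\tau^\gamma|x-z|$. Hence
\[
\delta\,|\nabla\omega|/\omega\le2\tau^{\frac\gamma{1+\gamma}}+2m\tau^\gamma.
\]
Fix a universal $\tau$ for which the right side is at most $\eta$. Since $D$ is bounded, $\omega\simeq\delta t^{-m}$ in $\Omega$. Lemma~\ref{lem-weight} and \eqref{competitor} now yield
\begin{equation}\label{local}
\int_\Omega\delta^2t^{-2m}|\nabla v|^2\,dx\le CM^2\delta(z)^2\int_{\R^d}t^{-2d}\,dx\le CM^2\delta(z)^{d+2}.
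\end{equation}

\smallskip
{\bf Step 3. The pointwise bound.}
Let $r=c\,\delta(z)$ with $c$ small. On $B_r(z)$ we have $t\le2$ and $\delta\ge\delta(z)/2$, so \eqref{local} gives
\[
r^{-d/2}\|\nabla v\|_{L^2(\Omega\cap B_r(z))}\le CM.
\]
By \eqref{separation}, this ball meets at most one of $\ptl D_1,\ptl D_2,\ptl D$. Let $f_i$ be the datum on that boundary, or either datum if it meets none. Since $|\nabla f_i|\le2M$ on the ball, \eqref{schauder} with $w=v-f_i$ and $F=-\sigma(f_i)$ gives $|\nabla v(z)|\le CM$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-rigid}}
Fix $\chi\in C_c^\infty(D)$ equal to $1$ on a fixed neighborhood of $\overline{D_1^0\cup D_2^0}$, and put $w=u-U\in H^1_0(D)$. By \eqref{weak} and the equation for $U$,
\begin{equation}\label{orth}
\cE(w,\zeta)=0\qquad\text{for all }\zeta\in\cS.
\end{equation}

(i) We bound $U$ by duality. Given $q\in C_c^\infty(D;\R^d)$ with $|q|\le1$, solve $\cL\zeta=q$ with $\zeta\in H^1_0(D)$. The gradient $F$ of the Newtonian potential of $q$ satisfies $\Div F=q$ and $\|F\|_{C^\gamma(\overline D)}\le C$. Thus $|\nabla\zeta|\le C$ on $\overline D$, by \eqref{korn} and \eqref{schauder}. Since $\cE(U,\zeta)=0$, Green's formula gives
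\[
\Big|\int_DU\cdot q\Big|=\Big|\int_{\ptl D}\varphi\cdot\ptl_\nu\zeta\Big|\le C.
\]
So $\|U\|_{L^1(D)}\le C$, and interior estimates give $\|U\|_{C^2(K)}\le C_K$.

Next, $w+\chi U\in\cS$. Hence \eqref{orth} gives $\cE(w,w)=-\cE(w,\chi U)$, and \eqref{korn} gives $\|w\|_{H^1(D)}\le C$. Therefore $|\psi_i|\le C\|w+U\|_{L^2(D_i)}\le C$.

\smallskip
(ii) Apply Proposition~\ref{prop-dirichlet} to $v_p$ with $f_1=p$ and $f_2=0$. Apply it to $w-v_a$ with $f_2=\chi(\psi_2-U)$ and $f_1=f_2+Ax$, using (i) to bound the derivatives of these data.

\smallskip
(iii) The field $v_a$ changes by $a$ along each vertical segment of $\Omega_R$. By the Cauchy--Schwarz inequality,
\[
\frac{|a|^2}{H(x_1)}\le\int_{g_2(x_1)}^{g_1(x_1)}|\ptl_2v_a|^2\,dx_2.
\]
Integrate in $x_1$, and use \eqref{korn} and then \eqref{orth} with $\zeta=v_a$. The strain $e(v_a)$ vanishes in the inclusions, and $|\nabla(w-v_a)|\le C|x|^{-\gamma}$ in $\Omega$ by \eqref{split}. Thus
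\[
cI_\va|a|^2\le\cE(v_a,v_a)=-\cE(w-v_a,v_a)\le C|a|\int_\Omega\frac{dx}{|x|^\gamma\delta(x)}.
\]
By \eqref{integrals}, $|a|\le C\rho$. \qed

\section{The lower bound for $|\nabla u|$}\label{sec-lower}

From now on $d=2$. To find the leading term of $\nabla v_p$, we subtract a linear function and use Proposition~\ref{prop-dirichlet} again.

\begin{lemma}\label{lem-leading}
For $p\in\R^2$ and $z\in\Omega_R$,
\[
\Big|\nabla v_p(z)-\frac{p\otimes e_2}{H(z_1)}\Big|\le C|p|\,\delta(z)^{-\frac1{1+\gamma}}.
\]
\end{lemma}

\begin{proof}
For $|z|\ge r_0$ this follows from \eqref{split}, so let $|z|<r_0$. Take $\xi\in C_c^\infty(B_{2r_0})$ with $\xi=1$ on $B_{r_0}$, and set $k_i(x)=\xi(x)g_i(x_1)+(1-\xi(x))x_2$. Then $k_i=x_2$ on $\Gamma_i$. So the solution $v_p-p\,x_2/H(z_1)$ has the data
\[
f_1=p-\frac{p\,k_1}{H(z_1)},\qquad f_2=-\frac{p\,k_2}{H(z_1)}.
\]
These satisfy
\[
f_1(z)=f_2(z),\qquad|\nabla f_i(z)|\le\frac{C|p||z_1|^\gamma}{\delta(z)},\qquad[\nabla f_i]_\gamma\le\frac{C|p|}{\delta(z)}.
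\]
Since $|z_1|^\gamma+\delta(z)^\gamma\le C\delta(z)^{\gamma/(1+\gamma)}$, the claim follows from \eqref{key}.
\end{proof}

Now assume \eqref{symm}. By uniqueness $u(x)=-Su(Sx)$. A skew $2\times2$ matrix anticommutes with $S$, so $\nabla\psi_1=-S(\nabla\psi_2)S=\nabla\psi_2$. With \eqref{split}, this gives
\begin{equation}\label{norotation}
A=0,\qquad|\nabla(u-v_a)|\le C\quad\text{in }\Omega_R.
\end{equation}

The proof of Proposition~\ref{prop-rigid}(i) applies to $u^*$ and gives $|\psi_*|\le C$. Put $f=\chi(\psi_*-U)$. The field $u^*-U-f\in H^1_0(D)$ vanishes in both touching inclusions. Since the contact point has zero capacity, it belongs to $H^1_0(\Omega^*)$. Proposition~\ref{prop-dirichlet} with $\va=0$ and $f_1=f_2=f$ then shows that $|\nabla u^*|\le C$ in a fixed neighborhood of the inclusions. In particular $|b|\le C$. It also follows that Green's formula for $u^*$ holds in $\Omega^*$ against Lipschitz fields vanishing on $\ptl D$: remove a small disk about the origin and let its radius tend to zero.

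\begin{lemma}\label{lem-force}
For $p\in\R^2$ we have $\cE(v_a,v_p)=b\cdot p+O(\rho|p|)$.
\end{lemma}

\begin{proof}
Given $p_1,p_2\in\Psi$, let $v\in\cS$ equal $p_i$ in $D_i$ and solve $\cL v=0$ in $\Omega$. Put $N=|p_1|+|p_2|$. Let $y$ be the field of this kind with $p_1=p_2=\psi:=\psi_2-\psi_*$. Proposition~\ref{prop-dirichlet} with $f_i=\chi p_i$ gives
\[
|\nabla v|\le CN/\delta,\qquad|\nabla y|\le C|\psi|\qquad\text{a.e. in }D.
\]
In particular, \eqref{integrals} and \eqref{split} give
\begin{equation}\label{cross}
|\cE(y,v_p)|\le C|\psi||p|.
\end{equation}

Because $A=0$, the field $q=u-u^*-v_a-y\in H^1_0(D)$ equals $\psi_*-u^*$ in $D_1\cup D_2$. The curves $\ptl D_i$ and $\ptl D_i^0$ differ by a translation of length $\va/2$. Over this distance $\delta$ changes by at most a universal factor. Hence
\[
|q|\le C\va\quad\text{on }\ptl D_i,\qquad|v-p_i|\le CN\va/\delta\quad\text{on }\ptl D_i^0.
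\]
The integral of $\va/\delta$ over either curve is at most $C\va/\rho\le C\rho$. Green's formula for $v$ in $\Omega$ and for $u^*$ in $\Omega^*$ therefore gives
\begin{align*}
\cE(q,v)&=-\sum_i\int_{\ptl D_i}\ptl_\nu v\cdot q=O(\rho N),\\
\cE(u^*,v)&=-\sum_i\int_{\ptl D_i^0}\ptl_\nu u^*\cdot v=-\sum_i\int_{\ptl D_i^0}\ptl_\nu u^*\cdot p_i+O(\rho N).
\end{align*}
Since $\cE(u,v)=0$, we conclude that
\begin{equation}\label{reciprocity}
\cE(v_a+y,v)=\sum_i\int_{\ptl D_i^0}\ptl_\nu u^*\cdot p_i+O(\rho N).
\end{equation}

For $v=y$ the sum vanishes, by \eqref{limit}. Then \eqref{korn}, \eqref{cross} and $|a|\le C\rho$ give $c|\psi|^2\le\cE(y,y)\le C\rho|\psi|$, so $|\psi|\le C\rho$. Now take $v=v_p$ in \eqref{reciprocity} and use \eqref{cross} again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lower}]
Let $\Lambda=\operatorname{diag}(\mu,\lambda+2\mu)$, so that $\sigma(ax_2):e(px_2)=\Lambda a\cdot p$. By \eqref{gap}, $\int_{\Omega_R}\delta^{-1-1/(1+\gamma)}\le C|\ln\va|$. Using Lemma~\ref{lem-leading} in $\Omega_R$ and \eqref{split} outside, we find
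\[
\cE(v_a,v_p)=I_\va\,\Lambda a\cdot p+O\big(|a||p||\ln\va|\big).
\]
Comparison with Lemma~\ref{lem-force} gives $I_\va a=\Lambda^{-1}b+O(\rho|\ln\va|)$.

In $\Omega_{\va^{1/(1+\gamma)}}$ we have $\delta\simeq H\simeq\va$. Also $\rho\,\va^{-1/(1+\gamma)}=\rho^2/\va\ge1$. So \eqref{norotation} and Lemma~\ref{lem-leading} give $\nabla u=a\otimes e_2/H+O(\rho^2/\va)$ there. As $I_\va H\simeq\va/\rho$ and $\mathbb B=(\Lambda^{-1}b)\otimes e_2$, it follows that
\begin{equation}\label{expansion}
\nabla u(x)=\frac{\mathbb B+O(\rho|\ln\va|)}{I_\va H(x_1)},\qquad x\in\Omega_{\va^{1/(1+\gamma)}}.
\end{equation}
Finally, $|\mathbb B|\simeq|b|$ and $\rho/\va=\va^{-1/(1+\gamma)}$. The theorem follows as soon as $\rho|\ln\va|\le c|b|$.
\end{proof}

\section{The asymptotic formula for $\nabla u$}\label{sec-asymp}

\begin{proof}[Proof of Theorem \ref{thm-asymp}]
By \eqref{expansion}, it remains only to compute $I_\va$. From \eqref{profile},
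\[
\Big|\frac1{H(x_1)}-\frac1{\va+\kappa|x_1|^{1+\gamma}}\Big|\le\frac{C|x_1|^{2+\gamma}}{|x_1|^{2+2\gamma}}=\frac C{|x_1|^\gamma},
\]
which is integrable on $(-R,R)$. Hence
\[
I_\va=\int_\R\frac{dx_1}{\va+\kappa|x_1|^{1+\gamma}}+O(1)=\frac{Q_\gamma}{\kappa^{1/(1+\gamma)}\rho}\big(1+O(\rho)\big).
\]
Insert this in \eqref{expansion} and use $|\mathbb B|\le C$.
\end{proof}

\section{Appendix: the rotation term is necessary}

The term $|x_1|$ in \eqref{upper} comes from the relative rotation of the inclusions. It is visible in the expansion of \cite{hz}, under the hypothesis that a certain determinant is nonzero. We show that it occurs in every planar configuration. Reciprocity and unique continuation are used in a similar way by Li and Zhang \cite{lz} for cavities.

\begin{prop}\label{prop-sharp}
Let $d=2$ and assume \eqref{hyp}. There are $\Phi\in C_c^\infty(\R^2;\R^2)$, $c_0>0$ and a sequence $\va\to0$ along which the solutions with $\varphi=\Phi|_{\ptl D}$ satisfy
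\[
\liminf_{\va\to0}\ \sup_{g_2(x_1)<x_2<g_1(x_1)}|\nabla u(x_1,x_2)|\ge c_0|x_1|^{-\gamma},\qquad0<|x_1|<R.
\]
In particular, no bound of the form $|\nabla u|\le C\rho/\delta+C$ holds in $\Omega_R$.
\end{prop}

\begin{proof}
For a field $\zeta$ that is rigid in each inclusion, let
\[
\alpha(\zeta)=\ptl_1\zeta^{(2)}\big|_{D_1}-\ptl_1\zeta^{(2)}\big|_{D_2}.
\]
On the Hilbert space $(\cS,\cE)$ this functional has norm $\simeq1$. The upper bound follows from \eqref{korn}. For the lower bound, extend the function $\theta$ of Section~\ref{sec-proofs} by $1$ to $D_1$ and by $0$ to $D_2$. Then $\zeta=(-\theta x_2,\theta x_1)\in\cS$ has $\alpha(\zeta)=1$ and $|\nabla\zeta|\le C|x|^{-\gamma}\in L^2(D)$.

Let $Z_\va\in\cS$ represent $\alpha$, so that $\alpha(Z_\va)=\cE(Z_\va,Z_\va)\simeq1$. Along a sequence, $Z_\va\rightharpoonup Z$ in $H^1_0(D)$. The limit is rigid in each $D_i^0$ and has nonzero relative rotation. Extend it by zero outside $D$. It cannot solve $\cL Z=0$ in the connected set $G=\R^2\setminus\overline{D_1^0\cup D_2^0}$. Otherwise it would vanish in $G$ by analyticity, hence on $\ptl D_i^0$, and hence in $D_i^0$. So $\cE(Z,\Phi)\ne0$ for some $\Phi\in C_c^\infty(G;\R^2)$.

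Take $\varphi=\Phi|_{\ptl D}$. For small $\va$ we have $u-\Phi\in\cS$, and \eqref{weak} gives
\[
\alpha(u)=\cE(Z_\va,u-\Phi)=-\cE(Z_\va,\Phi)\longrightarrow-\cE(Z,\Phi)\ne0.
\]
The increment of $u^{(2)}$ across the gap at $x_1$ is $a^{(2)}+\alpha(u)x_1$, and $a\to0$ by Proposition~\ref{prop-rigid}(iii). Divide by $H(x_1)\le\va+C|x_1|^{1+\gamma}$ and let $\va\to0$.
\end{proof}

\end{document}
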